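# Runtime Guarantees for Multivariate Estimation-of-Distribution Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze estimation-of-distribution algorithms (EDAs) that learn dependencies between variables from their own samples. MIMIC and the Chow–Liu tree EDA optimize a class of constraint functions on $n$ bits in polynomial time. Every rank-based univariate EDA needs $2^{\Omega(\sqrt n)}$ evaluations on this class, whatever its parameters and update rule. This settles the question of whether multivariate EDAs can provably outperform well-tuned univariate ones. We also prove the predicted scaling of the extended compact genetic algorithm on concatenated traps with hidden blocks of fixed size. With a population of order $n\log n$, it recovers the blocks in every generation and reaches the optimum after $\Theta(\sqrt n)$ generations. We determine the leading constant.

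## 1. Introduction

An estimation-of-distribution algorithm optimizes a black-box function by sampling from a probabilistic model, keeping the better samples, and fitting a new model to them. Univariate EDAs use product distributions. Multivariate EDAs also learn which variables depend on one another, and they have been used for three decades in the belief that this pays off. The belief is hard to prove because the data are endogenous. A dependency fitted to noise in one generation is a real feature of the data in the next, where selection and refitting may amplify it.

Runtime analysis has therefore dealt with univariate models (Krejca and Witt, 2020). Doerr and Neumann (2021, Section 6.3.2) point out that no example is known in which a multivariate EDA provably optimizes better than a univariate one with good parameters. We give such an example, with a superpolynomial gap. We also prove a long-standing scaling prediction for a multivariate EDA on its standard benchmark. To our knowledge, these are the first runtime analyses of discrete EDAs that learn their dependency structure.

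Section 2 describes the algorithms: the dependency-tree EDA, MIMIC, and the extended compact genetic algorithm (ECGA). Each starts from the uniform distribution, uses only fitness comparisons, and relearns its structure in every generation. Section 3 defines the objective functions.

Section 4 contains the results. The tree EDA and MIMIC optimize every *prefix function* with $O(n^7\log n)$ evaluations. Such a function counts how many constraints at the start of a hidden list are satisfied, where each constraint fixes one bit or the parity of two. Rank-based univariate EDAs need $2^{\Omega(\sqrt n)}$ evaluations. We then show that the ECGA needs $\Theta(n^{3/2}\log n)$ evaluations, at a population of order $n\log n$, on a class of separable functions. Section 5 applies the results to standard benchmarks.

Two lines of work are closest. The first compares univariate and multivariate EDAs. Lehre and Nguyen (2019) prove that the univariate algorithm UMDA is slow on DeceptiveLeadingBlocks for certain parameters, and find experimentally that MIMIC is fast. Doerr and Krejca (2021) show that UMDA becomes efficient with a larger population, so that example gives no separation. Doerr and Krejca (2023) prove that a product distribution cannot represent many distant optima of a test function, and show by experiment that MIMIC can. Our lower bound rests on a related limitation of product distributions.

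The second line concerns separable functions. Approximate models and experiments predict that multivariate EDAs need a population of order $m\log m$, and order $m^{3/2}\log m$ evaluations, on $m$ deceptive blocks (Pelikan, Sastry and Goldberg, 2002; Sastry and Goldberg, 2004; Yu et al., 2007). The convergence theorems of Mühlenbein and Mahnig (1999) assume a given factorization and an infinite population. Qiao and Gallagher (2024) bound the runtime of the algorithm GOMEA on traps of size $k$ by $O(2^km^3)$ when the blocks are supplied, and list learning them as future work. Methods that probe for interactions directly can use fewer evaluations than the ECGA (Streeter, 2004). Our subject is the performance of EDAs themselves.

## 2. Estimation-of-distribution algorithms

We maximize $f:\{0,1\}^n\to\mathbb R$. Fix an integer $\tau\ge2$, and let $P_0$ be uniform. In generation $t=0,1,\dots$, the algorithm draws $\tau\mu$ independent points from $P_t$ and selects $\mu$ of them. It then fits $P_{t+1}$ to the empirical distribution $\hat Q_t$ of the selected points. Let $T$ be the first generation in which a maximizer is drawn. The run uses at most $\tau\mu(T+1)$ evaluations.

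Logarithms are natural. We write $D$ for Kullback–Leibler divergence, and $\hat H$ and $\hat I$ for entropy and mutual information under $\hat Q_t$.

### 2.1. Selection

*Truncation* keeps the best $\mu$ points. *Tournament selection* divides the points into $\mu$ disjoint sets of size $\tau$ and keeps the best of each. Ties are broken uniformly at random. Both schemes reweight the current model by a function of fitness.

**Lemma 1.** *Let $F$ be the distribution function of $f$ under $P_t$. There is a possibly random nondecreasing density $w_t$ on $[0,1]$ with the following property. Given the past and $w_t$, the selected points, in random order, are independent with law*
$$Q_t(x)=P_t(x)\,\psi_t(f(x)),$$
*where $\psi_t(z)$ is the mean of $w_t$ over $[F(z-),F(z)]$. For tournaments, $w_t(u)=\tau u^{\tau-1}$. For truncation, $w_t(u)=\mathbf 1\{u>1-q_t\}/q_t$, where $|q_t-1/\tau|\le\mu^{-1/4}$ except with probability $e^{-\Omega(\sqrt\mu)}$.*

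If the interval is a point, $\psi_t(z)$ is the value of $w_t$ there. Let $w$ be the tournament density, or the truncation density with $q_t=1/\tau$. The *selection intensity* is
$$\iota=\int_{\mathbb R}y\,w(\Phi(y))\,\varphi(y)\,dy>0,$$
where $\Phi$ and $\varphi$ are the standard normal distribution function and density.

### 2.2. Multivariate models

A *tree model* samples each bit conditionally on its parent in a rooted spanning tree. The root probability and the conditional probabilities are the empirical ones, with $1/2$ used when the parent's value was never observed. As usual, all of them are clipped to $[1/n,1-1/n]$. There are two standard ways to choose the tree.

- The *Chow–Liu EDA* takes a maximum spanning tree for the weights $\hat I(x_i;x_j)$, with any root (Chow and Liu, 1968; Baluja and Davies, 1997).
- *MIMIC* builds a path. It starts at a bit of least entropy, and repeatedly appends an unused bit of least entropy conditional on the last one (De Bonet, Isbell and Viola, 1997). With truncation, this is the version specified by Doerr and Krejca (2023).

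The *ECGA* (Harik, 1999) instead fits a product of empirical marginals over a partition of the bits into *groups*. It starts from singletons and repeatedly merges the two groups $G,G'$ with the largest gain in description length,
$$\mu\,\hat I(x_G;x_{G'})-(2^{|G|}-1)(2^{|G'|}-1)\ln\mu. \tag{1}$$
It stops when no gain is positive. It does not clip probabilities and has no limit on group size. In all three algorithms, ties in model building may be broken arbitrarily.

### 2.3. Univariate models

**Definition 1.** In each generation, a *rank-based univariate EDA* chooses a sample size and a product distribution by an arbitrary randomized rule that depends on its history. It draws independent points from that distribution. It observes the points and the ordering of their fitness values, including ties, within that generation.

This covers UMDA, PBIL, the compact genetic algorithm and its significance-based variant, and iteration-best ant systems. Any margins, parameter schedules and restarts are allowed. Some restriction on the feedback is unavoidable: with point masses and comparisons across generations, an algorithm could simulate MIMIC.

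## 3. Objective functions

In the first class, constraints become relevant one at a time.

**Definition 2.** Take a jointly satisfiable list of constraints, each of the form $x_i=b$ or $x_i\oplus x_j=b$ with $b\in\{0,1\}$. Its *prefix function* is the length of the longest initial segment of the list that $x$ satisfies.

In the second class, many blocks matter at once. For $g:\{0,1\}^k\to\mathbb Z$, let $\pi_{g,\beta}\propto e^{\beta g}$ be its Gibbs distribution, and put $\omega(\beta)=\min\{\beta,1\}e^{-\beta}$.

**Definition 3.** A function $g:\{0,1\}^k\to\mathbb Z$ with $k\ge2$ is *linked* if:

1. it has a unique maximizer, and its second largest value is $\max g-1$;
2. there is $c_0>0$ such that, for every $\beta>0$, the pairs $\{i,j\}$ with $|\mathrm{Cov}_{\pi_{g,\beta}}(x_i,x_j)|\ge c_0\omega(\beta)$ form a connected graph on the $k$ bits.

The second condition makes a block visible through pairwise statistics, from which the ECGA starts. Traps satisfy both conditions (Section 5.2).

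Fix a finite family $\mathcal G$ of linked functions. A *$\mathcal G$-sum* is a function
$$f(x)=\sum_{j=1}^m g_j(x_{B_j}),\qquad g_j\in\mathcal G,$$
where the *blocks* $B_1,\dots,B_m$ partition the bits. Thus $n=\Theta(m)$. The algorithms are told nothing about the constraints, the blocks or the $g_j$.

## 4. Analysis

We first separate tree models from product models, and then determine the runtime of the ECGA. The proofs are in the appendix.

### 4.1. Trees against products

**Theorem 1.** *Use truncation with a fixed $\tau\ge6$. There is a constant $C$ such that, if $\mu\ge Cn^6\ln n$, then on every prefix function the Chow–Liu EDA and MIMIC each satisfy $T\le n$ with probability $1-O(1/n)$.*

The constraints already satisfied tie the bits into clusters, and both algorithms connect each cluster within their tree. They can therefore flip a whole cluster at once. Almost all other edges of the tree are fitted to noise, and the main task is to show that these do not bias the clusters.

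A bound that lost a constant factor per generation would be useless after $n$ generations. We measure the bias by the sum of the absolute Fourier coefficients of the model's density. Conditioning on a further constraint cannot increase this quantity, and refitting increases it only through sampling error and a quadratic term.

**Theorem 2.** *Let $b=\lfloor\sqrt n\rfloor$. There is a family of $2^b$ prefix functions with the following property. If $f$ is drawn uniformly from the family, every rank-based univariate EDA finds a maximizer within $M$ evaluations with probability at most $(bM^2+M)2^{-b}$.*

The family has $b$ clusters of at least $b$ bits each. Learning the correct value of a cluster requires comparing two points that disagree on every bit of some cluster. Two draws from the same product distribution almost never do so.

**Corollary 1.** *On prefix functions, the Chow–Liu EDA and MIMIC succeed with high probability in $O(n^7\log n)$ evaluations. For every rank-based univariate EDA, there is a prefix function on which $2^{\lfloor\sqrt n\rfloor/3}$ evaluations succeed with probability $2^{-\Omega(\sqrt n)}$.*

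### 4.2. Learning hidden blocks

For a $\mathcal G$-sum, let $V(\beta)=\sum_j\mathrm{Var}_{\pi_{g_j,\beta}}(g_j)$. This is the variance of $f$ under the distribution proportional to $e^{\beta f}$.

**Theorem 3.** *Fix $\mathcal G$, $\tau\ge2$ and either selection scheme. There are constants $C,c>0$ such that the following hold for the ECGA, uniformly over $\mathcal G$-sums with $m$ blocks.*

*(a) Suppose $Cm\ln m\le\mu\le m^2$. With probability $1-O(1/m)$, the groups of each of $P_1,\dots,P_T$ are exactly the blocks, and*
$$T=\frac{1+o(1)}{\iota}\int_0^\infty\sqrt{V(\beta)}\,d\beta=\Theta(\sqrt m).$$

*(b) Suppose $m\le\mu\le cm\ln m$. Then the expected number of blocks that are groups of $P_1$ is $o(m)$.*

Let $\sigma$ be the current standard deviation of fitness. On a single block, rank selection acts nearly as multiplication by $e^{\iota g_j/\sigma}$. This approximation is classical in quantitative genetics (Kimura and Crow, 1978), and we prove it with a summable error. The model consequently follows the Gibbs distributions of $f$, as it does under Boltzmann selection in Mühlenbein and Mahnig (1999).

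Along this path, the mutual information inside a block is at least of order $1/m$. Selection also makes different blocks dependent, but only to order $1/m^2$. The penalty in (1) separates these two scales. Part (b) shows that $m\log m$ is the right order of population for finding the blocks in the first generation. It does not exclude eventual success with a smaller population.

## 5. Examples

### 5.1. Leading constraints

The list $x_1=1,\ x_2=1,\dots$ gives LeadingOnes. The list $x_1=x_2,\ x_1=1,\ x_3=x_4,\ x_3=1,\dots$ gives DeceptiveLeadingBlocks. Theorem 1 therefore gives a polynomial bound for MIMIC on the benchmark of Lehre and Nguyen (2019), although with a much larger population than in their experiments. The clusters in these two functions have at most two bits, so the obstacle behind Theorem 2 does not arise.

### 5.2. Concatenated traps

For a string of $k\ge2$ bits with $u$ ones, the trap function equals $k$ if $u=k$, and $k-1-u$ otherwise. Its best two values are $k$ and $k-1$.

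Put $y=e^{-\beta}$. Relative to the maximizer, every other string has Gibbs weight $y^{u+1}$. The Gibbs distribution is thus a mixture of two parts. One is a product distribution with bit mean $y/(1+y)$ and weight $y(1+y)^k$. The other is an atom at $1^k$ with weight $1-y^{k+1}$. The total weight is
$$Z_k(\beta)=y(1+y)^k+1-y^{k+1}\le2^k.$$
Every pair of bits therefore has covariance
$$\frac{y(1+y)^{k-2}(1-y^{k+1})}{Z_k(\beta)^2}\ \ge\ 4^{-k}y(1-y)\ \ge\ \tfrac12\,4^{-k}\omega(\beta),$$
so traps are linked.

**Corollary 2.** *Fix $k\ge2$ and take $\mu=\lceil Cm\ln m\rceil$. On $m$ concatenated traps of size $k$ in unknown positions, the ECGA satisfies*
$$T=(1+o(1))\,\frac{\sqrt m}{\iota}\int_0^\infty\sqrt{(\ln Z_k)''(\beta)}\,d\beta$$
*with probability $1-O(1/m)$. It then uses $\Theta(m^{3/2}\log m)$ evaluations.*

This is the dependence on $m$ predicted by Sastry and Goldberg (2004, Equations 3 and 4). For comparison, inserting OneMax into the formula of Theorem 3 gives $\pi\sqrt n/(2\iota)$, the approximation of Mühlenbein and Schlierkamp-Voosen (1993).

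## 6. Conclusion

Learning dependencies can reduce the runtime of an EDA from superpolynomial to polynomial, even though the algorithm trains on its own output. We have not optimized the population size in Theorem 1, and expect that a much smaller one suffices. Theorem 3 assumes bounded, disjoint blocks with a common gap between their best two values. It also assumes that no sample is selected twice. Overlapping blocks, unequal scales and overlapping tournaments remain to be analyzed.

## Appendix A. Proofs

Throughout, $n$ and $m$ are sufficiently large. We call a generation *regular* if it uses tournaments or if $|q_t-1/\tau|\le\mu^{-1/4}$.

### A.1. Proof of Lemma 1

Give each sample $X$ a score $U$ drawn uniformly from $[F(f(X)-),F(f(X))]$. The scores are independent and uniform on $[0,1]$. Ordering by score is the same as ordering by fitness with random tie-breaking.

Tournament winners are independent, and their scores have density $\tau u^{\tau-1}$. For truncation, let $1-q_t$ be the $(\mu+1)$st largest score. Given this score, the top $\mu$ pairs $(X,U)$, in random order, are independent copies conditioned on $U>1-q_t$. In both cases the law of $X$ given $U$ is unchanged, so
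$$Q_t(x)=P_t(x)\,E[w_t(U)\mid X=x].$$
The bound on $q_t$ follows from Hoeffding's inequality for the numbers of scores above $1-1/\tau\pm\mu^{-1/4}$. ∎

### A.2. Proof of Theorem 1

Write bits as $\pm1$. Both algorithms commute with flipping coordinates, so we may assume that the all-ones point satisfies every constraint. Constraint $r$ then reads $\chi_r=1$, where $\chi_r$ is $x_i$ or $x_ix_j$. Delete each constraint implied by its predecessors. This does not change the ordering induced by $f$, and leaves $R\le n$ constraints.

The points satisfying the first $r$ constraints form a subgroup $L_r$ of size $2^{n-r}$. On $L_r$, some coordinates are *frozen* at $1$. The others form $n-r$ *clusters* of equal coordinates. The common value $z_u$ of cluster $u$ is its *spin*, and the spins range freely.

Expand a function on $L_r$ in characters, that is, in products of spins: $h=\sum_\theta h_\theta\theta$. Put $\|h\|=\sum_\theta|h_\theta|$. This norm is submultiplicative and does not increase under restriction to a subgroup.

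For $\epsilon<1$, call a distribution *$\epsilon$-flat on $L_r$* if its restriction to $L_r$ is proportional to $1+h$ with $\|h\|\le\epsilon$. We may take the constant coefficient $h_1$ to be zero, since dividing by $1+h_1$ leaves a remainder of norm at most $(\epsilon-|h_1|)/(1-|h_1|)\le\epsilon$.

Let $\delta=c/n^3$ for a small absolute constant $c$, and let $\epsilon_t=3tn\delta$. Constants in $O(\cdot)$ do not depend on $c$. We show inductively that, unless a maximizer has already been drawn, there is $r_t\ge t$ such that
$$P_t(L_{r_t})\ge0.18\quad\text{and}\quad P_t\text{ is }\epsilon_t\text{-flat on }L_{r_t}. \tag{2}$$
This holds for $t=0$. Each inductive step will fail with probability $O(n^{-2})$. Write $\epsilon=\epsilon_t$, $\gamma=\epsilon+\delta$ and $y=\epsilon+2n\delta$.

**Step 1: selection.** Assume that the generation is regular. Then $q_t<0.18$, because $\tau\ge6$. Let $r\ge r_t$ be the largest index with $P_t(L_r)\ge q_t$. By Lemma 1, $Q=Q_t$ is supported on $L_r$. If $r=R$, a maximizer has been drawn. This is necessarily the case if $t=n$.

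Suppose $r<R$, and put $\chi=\chi_{r+1}$. On $L_r$, this character is a spin or a product of two spins. The selection weight is $1/q_t$ on $L_{r+1}$, and is a constant no larger than this on $L_r\setminus L_{r+1}$. Hence, on $L_r$,
$$Q\propto(1+\rho\chi)(1+h),\qquad 0\le\rho\le1,\quad h_1=0,\quad\|h\|\le\epsilon.$$
It follows that
$$E_Q\chi=\frac{\rho+h_\chi}{1+\rho h_\chi},\qquad E_Q\theta=\frac{h_\theta+\rho h_{\theta\chi}}{1+\rho h_\chi}\quad(\theta\ne1,\chi). \tag{3}$$

Let $Q^+$ and $\hat Q^+$ be $Q$ and $\hat Q$ conditioned on $\chi=1$. Formula (3) holds for $Q^+$ with $\rho=1$. Take $C$ large in terms of $c$. By Hoeffding's inequality, with probability $1-O(n^{-2})$, at least $\mu/3$ selected points have $\chi=1$, and all first and second moments of $\hat Q$ and $\hat Q^+$ are within $\delta$ of those of $Q$ and $Q^+$.

On this event, every $\theta\ne\chi$ that is a spin or a product of two distinct spins satisfies
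$$|E_{\hat Q}\theta|,\ |E_{\hat Q^+}\theta|\ \le\ \frac{|h_\theta|+|h_{\theta\chi}|}{1-\epsilon}+\delta=O(\gamma). \tag{4}$$
Moreover, $\hat Q(\chi=1)\ge1/2-O(\gamma)$.

**Step 2: the tree.** If every selected point has $\chi=1$, we use the clusters and frozen coordinates of $L_{r+1}$ from here on. Otherwise we use those of $L_r$. In either case, Step 1 shows that no spin is constant on the selected points, and no two spins are always equal or always opposite. So, for $i$ in a cluster, $\hat H(x_i\mid x_j)=0$ exactly when $j$ is in the same cluster.

Each cluster is connected in the chosen tree. For Chow–Liu, suppose that the tree path between two members leaves the cluster. The first edge that leaves has strictly smaller weight than the edge joining those members, so exchanging the two would improve the tree. MIMIC first lists all frozen coordinates, and afterwards exhausts each cluster before leaving it.

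The tree edges between clusters therefore form a rooted forest on the clusters. Evaluate $P_{t+1}$ at a point of $L_{r+1}$. Every parent value that occurs was observed among the selected points. A frozen coordinate contributes the factor $1-1/n$, and so does a coordinate whose parent is in its own cluster.

Writing $[\cdot]$ for clipping, the top coordinate of cluster $v$ contributes $[\hat Q(z_v\mid z_u)]$ if $v$ has parent $u$ in the forest. It contributes $[\hat Q(z_v)]$ otherwise.

**Step 3: the new density.** Put $a_u=E_{\hat Q}z_u$ and $b_{uv}=E_{\hat Q}z_uz_v$. Call a forest edge $uv$ *ordinary* if none of $z_u,z_v,z_uz_v$ is $\chi$. For such an edge,
$$\hat Q(z_v\mid z_u)=\tfrac12(1+a_vz_v)\Lambda_{uv},\qquad \Lambda_{uv}=1+\frac{(b_{uv}-a_ua_v)z_uz_v}{(1+a_uz_u)(1+a_vz_v)}.$$
This probability is $1/2+O(\gamma)$, so it is not clipped. We claim that, on $L_{r+1}$,
$$P_{t+1}\propto\prod_v(1+\alpha_vz_v)\prod_{uv\text{ ordinary}}\Lambda_{uv},\qquad \sum_v|\alpha_v|+\sum_{uv\text{ ordinary}}|b_{uv}|\le y+O(y^2). \tag{5}$$

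We use two observations. First, characters that are distinct on $L_{r+1}$ give disjoint pairs $\{\theta,\theta\chi\}$. Summing the bound (4) over at most $2n$ such characters therefore gives at most $y+O(y^2)$.

Second, for $p,p'>0$, the ratio $[p]/[p']$ lies between $1$ and $p/p'$. For a spin $z\ne\chi$, this implies
$$\hat Q(z)\,[\hat Q(\chi=1\mid z)]\propto1+\alpha z,\quad\text{with $\alpha$ between $E_{\hat Q}z$ and $E_{\hat Q^+}z$.} \tag{6}$$
In particular, $\alpha$ obeys the bound (4) for $\theta=z$.

There are four cases. In the last three, both values of $\chi$ occur among the selected points.

*(i) Every selected point has $\chi=1$.* All edges are ordinary. Take $\alpha_v=a_v$ and apply the first observation.

*(ii) $\chi=z_uz_v$, and $uv$ is a forest edge with parent $u$.* This is the only edge that is not ordinary. Its factor on $L_{r+1}$ is $[\hat Q(\chi=1\mid z_u)]$. Combine it with the factor $\hat Q(z_u)$ by (6). This gives one factor for the merged cluster. Contracting $uv$ leaves a forest, so the remaining vertex and edge characters are distinct on $L_{r+1}$. The first observation applies.

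*(iii) $\chi=z_u$.* A child $v$ of $u$ contributes $\hat Q^+(z_v)$, so take $\alpha_v=E_{\hat Q^+}z_v$. If $u$ has a parent $v$, combine the factor of $u$ with $\hat Q(z_v)$ by (6). If it has none, its factor is constant. The other spins and the ordinary edges give distinct characters on $L_{r+1}$, so the first observation applies.

*(iv) $\chi=z_uz_v$, and $uv$ is not a forest edge.* We first show that $\hat I(z_u;z_v)=O(\gamma^2)$.

For Chow–Liu, the tree path from cluster $u$ to cluster $v$ leaves $u$ by an edge to a frozen coordinate or a third cluster. That edge has weight $O(\gamma^2)$ by (4), and has weight at least $\hat I(z_u;z_v)$ by optimality of the tree. For MIMIC, say that $u$ comes before $v$. It is followed by a third cluster $v'$, so
$$\hat H(z_v\mid z_u)\ge\hat H(z_{v'}\mid z_u)\ge\ln2-O(\gamma^2).$$
This proves the assertion for both algorithms.

Pinsker's inequality now gives $b_{uv}=O(\gamma)$, and (3) gives $\rho=O(\gamma)$. All edges are ordinary, and we take $\alpha=a$ for every cluster. The vertex and edge characters are distinct on $L_r$. By (3), the sum in (5) is at most
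$$(1+\rho)\frac{\epsilon}{1-\epsilon}+2n\delta=y+O(y^2).$$
This proves (5).

**Step 4: completing the induction.** By (4), $\sum_{z_v\ne\chi}|a_v|=O(y)$. Hence the sum of $|a_ua_v|$ over ordinary edges is $O(y^2)$. A geometric series gives
$$\|\Lambda_{uv}-1\|\le\frac{|b_{uv}|+|a_ua_v|}{(1-|a_u|)(1-|a_v|)}.$$
By submultiplicativity, the product in (5) differs from $1$ in norm by at most $\exp(y+O(y^2))-1=y+O(y^2)$.

Since $t\le r\le n-1$, we have $y\le3n^2\delta$, and so $y^2\le9cn\delta$. For small $c$, the norm is therefore at most $y+n\delta=\epsilon_{t+1}$.

It remains to bound the mass of $L_{r+1}$. At each of its $2^{n-r-1}$ points there are at most $n-r$ cluster factors, and each is at least $1/2-O(\gamma)$. For the conditional probability in (6), this follows from
$$\hat Q(\chi=1\mid z)=\hat Q(\chi=1)\,\hat Q^+(z)/\hat Q(z).$$
Thus
$$P_{t+1}(L_{r+1})\ge\tfrac12(1-1/n)^n(1-O(n\gamma)).$$
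Here $n\gamma=O(c)$ and $1/(2e)>0.183$. For small $c$, (2) therefore holds with $r_{t+1}=r+1$. A union bound over at most $n+1$ generations completes the proof. ∎

### A.3. Proof of Theorem 2

Partition the bits into $b$ sets of size at least $b$. Begin the list with equality constraints along a path through each set. Let $f_\circ$ be the prefix function of this part, and let $L$ be its set of maximizers. Thus $L$ consists of the points that are constant on every set.

For $s\in\{0,1\}^b$, append $b$ constraints, the $j$th of which fixes one bit of set $j$ to $s_j$. Call the resulting function $f_s$. It has a unique maximizer, and different $s$ give different maximizers.

Outside $L$, we have $f_s=f_\circ$. Under both functions, every point of $L$ is strictly better than every point outside it. So the two functions order a generation identically unless it contains two distinct points of $L$. Such points disagree on every bit of some set.

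Two independent draws from a product distribution with means $p_i$ disagree throughout a given set with probability $\prod_i2p_i(1-p_i)\le2^{-b}$. The size and distribution of a generation are fixed before it is sampled. Consequently, in the run on $f_\circ$, the probability that the first $M$ samples include two distinct points of $L$ from the same generation is at most $bM^22^{-b}$.

Run the algorithm on $f_s$ with the same randomness. Outside this event, the first $M$ samples of the two runs coincide. The run on $f_\circ$ is independent of $s$, so these samples include the maximizer of $f_s$ with probability at most $M2^{-b}$. ∎

### A.4. Proof of Theorem 3

We use two published inequalities.

- If $\hat Q$ is the empirical law of $\mu$ independent draws from a law $Q$ on $N$ points, then $Ee^{\lambda\mu D(\hat Q\|Q)}\le(1-\lambda)^{-(N-1)}$ for $0\le\lambda<1$ (Agrawal, 2020). In particular,
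$$\Pr\big(\mu D(\hat Q\|Q)\ge y\big)\le10^{N-1}e^{-0.9y}. \tag{7}$$
- Let $M$ be a martingale starting at zero, with increments bounded by $b$ in absolute value and total conditional variance at most $v$. Then $\Pr(\max_t|M_t|\ge y)\le2\exp(-y^2/(2v+2by))$ (Freedman, 1975).

We also use the standard bounds
$$D(\hat Q\|Q)\ge\sum_a\Big(\sqrt{\hat Q(a)}-\sqrt{Q(a)}\Big)^2,\qquad D(\hat Q\|\Pi)\le2D(\hat Q\|Q)+\chi^2(Q\|\Pi). \tag{8}$$
The second follows from the variational inequality $E_{\hat Q}\ln(Q/\Pi)\le D(\hat Q\|Q)+\ln E_Q(Q/\Pi)$.

Flip coordinates and subtract constants so that every $g_j$ has maximum $0$ at the all-ones string, denoted $*$. Let $k$ bound the block sizes, and let $K$ bound the $|g_j|$. Implicit constants depend only on $\mathcal G$ and the selection scheme. They do not depend on $C\ge1$, or on a constant $\eta\in(0,1/2]$ chosen in Step 4. Put
$$s_*=(\ln m)^{1/4},\qquad\epsilon=s_*^{-1/4}.$$

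We construct numbers $0=\beta_0<\beta_1<\cdots$ and maintain the following invariant. The model $P_t$ is a product of block laws $P_{t,j}$, and for all $j$ and $a\ne*$,
$$e_t(j,a):=e^{\beta_t}\left(\frac{P_{t,j}(a)}{P_{t,j}(*)}-e^{\beta_tg_j(a)}\right)\quad\text{satisfies}\quad|e_t(j,a)|\le\min\{\eta\beta_t,\epsilon\}. \tag{9}$$
It holds for $t=0$. Put $s_t^2=me^{-\beta_t}$. We follow the algorithm, past $T$ if necessary, until the first time $t^*$ at which $s_t\le s_*$.

**Step 1: the effect of selection.** Consider a regular generation in which the invariant holds and $s_t>s_*$, and drop the index $t$. By (9) and the first condition of Definition 3,
$$P_j(*)=\Theta(1),\qquad P_j(g_j=-1)=\Theta(e^{-\beta}),\qquad1-P_j(*)=\Theta(e^{-\beta}). \tag{10}$$
So $S=f(X)$, for $X\sim P$, has variance $\sigma^2=\Theta(s^2)$.

For a set $A$ of at most two blocks, let $S_A$ be the sum over the other blocks, with mass function $p_A$. For $|\theta|\le\pi$,
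$$|Ee^{i\theta g_j}|^2\le1-2P_j(*)P_j(g_j=-1)(1-\cos\theta).$$
Thus $|Ee^{i\theta S_A}|\le e^{-\Omega(s^2\theta^2)}$. Fourier inversion gives
$$\sup_zp_A(z)=O(s^{-1}),\qquad\sup_z|p_A(z+1)-p_A(z)|=O(s^{-2}). \tag{11}$$

Define
$$W_A(z)=E\psi(z+S_A),\qquad\kappa=E[\psi(S+1)-\psi(S)].$$
The function $\psi$ is nondecreasing with values in $[0,2\tau]$, and
$$W_A(z+1)-W_A(z)=\sum_y\big(\psi(y+1)-\psi(y)\big)p_A(y-z).$$
By (11), $W_A$ has first differences $O(s^{-1})$ and second differences $O(s^{-2})$.

Now $1=E\psi(S)$ is an average of values of $W_A$ on $\{-2K,\dots,0\}$, and $\kappa$ is an average of its first differences there. On this range, therefore, $W_A=1+O(s^{-1})$ and the first differences are $\kappa+O(s^{-2})$. Hence
$$W_A(z)/W_A(0)=e^{\kappa z}\big(1+O(s^{-2})\big). \tag{12}$$
Taking $A=\{j\}$ shows that the block marginals of $Q$ satisfy
$$\frac{Q_j(a)}{Q_j(*)}=\frac{P_j(a)}{P_j(*)}\,e^{\kappa g_j(a)}\big(1+O(s^{-2})\big). \tag{13}$$
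In particular, (10) also holds for $Q_j$.

For $A=\{j,l\}$, the joint marginal is $Q_{jl}(a,a')=P_j(a)P_l(a')W_A(g_j(a)+g_l(a'))$. Compare it with the product law
$$\Pi_{jl}(a,a')\propto P_j(a)W_A(g_j(a))\,P_l(a')W_A(g_l(a')).$$
The ratio $Q_{jl}/\Pi_{jl}$ is proportional to $1+\xi$, where $\xi=O(s^{-2})$ by (12), and $\xi=0$ if $a=*$ or $a'=*$. Thus $\xi$ is supported on a set of $\Pi_{jl}$-probability $O(e^{-2\beta})$, and
$$\chi^2(Q_{jl}\|\Pi_{jl})=O(e^{-2\beta}s^{-4})=O(m^{-2}). \tag{14}$$

**Step 2: the step size.** We show that, uniformly over these generations,
$$\sigma\kappa=\iota+o(1). \tag{15}$$
Take any sequence of such generations with $m\to\infty$. The summands of $S$ are independent and bounded, and $\sigma\to\infty$, so the central limit theorem applies. The Gaussian bound on the characteristic function permits dominated convergence in the inversion formula. With $y_z=(z-ES)/\sigma$, this gives
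$$\sup_z|\sigma\Pr(S=z)-\varphi(y_z)|\to0.$$

The increments of $\psi$ are nonnegative and sum to at most $2\tau$. Summation by parts yields
$$\sigma\kappa=\sum_z\big(\psi(z+1)-\psi(z)\big)\varphi(y_z)+o(1)=\int\psi(\lceil ES+\sigma y\rceil)\,y\varphi(y)\,dy+o(1).$$
The value $\psi(z)$ lies between $w_t(F(z-1))$ and $w_t(F(z))$. So $\psi(\lceil ES+\sigma y\rceil)\to w(\Phi(y))$ for almost every $y$, and dominated convergence proves (15).

Set $\beta_{t+1}=\beta_t+\kappa_t$. Since $\kappa_t=\Theta(1/s_t)$, we have
$$s_t-s_{t+1}=\Theta(1). \tag{16}$$
There are therefore only $O(\sqrt m)$ such generations. Also,
$$\sum_{u<t}s_u^{-2}=O\big(\min\{\beta_t,1\}/s_*\big). \tag{17}$$
The bound $O(1/s_*)$ follows from (16), and the bound $O(\beta_t/s_*)$ follows from $s_u^{-2}=O(\kappa_u/s_*)$.

**Step 3: sampling error.** Let $\mathcal E_t$ be the event that
$$\mu D(\hat Q_{jl}\|Q_{jl})\le4\ln m\quad\text{for all }j\ne l.$$
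Call generation $t$ *active* if $s_t>s_*$, the invariant and regularity have held through time $t$, and all earlier events $\mathcal E_u$ have occurred. This is determined by the past and $w_t$. By (7), the probability that $\mathcal E_t$ fails in some active generation is $O(m^{2.5-3.6})$.

Fix $j$ and $a\ne*$. In an active generation, put $\varrho=Q_j(a)/Q_j(*)$ and
$$\zeta_t=e^{\beta_{t+1}}\,\frac{\hat Q_j(a)-\varrho\,\hat Q_j(*)}{Q_j(*)}.$$
In other generations put $\zeta_t=0$. Let $M_t=\sum_{u<t}\zeta_u$. We bound $M_t$ in two ways.

First, on $\mathcal E_t$, data processing and (8) give $|\sqrt{\hat Q_j(a)}-\sqrt{Q_j(a)}|\le2/\sqrt{Cm}$. Since $Q_j(a)=O(e^{-\beta_t})$ and $s_t\ge1$,
$$|\hat Q_j(a)-Q_j(a)|=O\!\left(\frac{e^{-\beta_t}}{\sqrt C\,s_t}\right). \tag{18}$$
Summing over $a\ne*$ gives the same bound for $*$. So $|\zeta_t|=O(\kappa_t/\sqrt C)$. As long as the events $\mathcal E_u$ hold, it follows that $\max_{u\le t}|M_u|=O(\beta_t/\sqrt C)$.

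Second, by Lemma 1, $\zeta_t$ is a sum of $\mu$ conditionally independent centered terms, one for each selected point. Each term is
$$O(e^{\beta_t}/\mu)=O\big(1/(s_*^2\ln m)\big),$$
and their variances sum to $O(e^{\beta_t}/\mu)=O(1/(s_t^2\ln m))$. By (17), the total conditional variance over all generations is $O(1/(s_*\ln m))$. Revealing the selected points one at a time, Freedman's inequality gives
$$\Pr\big(\max_t|M_t|\ge\epsilon/4\big)\le2e^{-\Omega(\epsilon^2s_*\ln m)}=2m^{-\Omega(\sqrt{s_*})}.$$
We exclude this event for every $j$ and $a$. We also exclude the failures of $\mathcal E_t$ and of regularity. The total excluded probability is $O(1/m)$.

Now define $e_{t+1}(j,a)$ as in (9), using $\hat Q_j$ as the next block law. By (18),
$$e^{\beta_{t+1}}\left(\frac{\hat Q_j(a)}{\hat Q_j(*)}-\varrho\right)=\zeta_t\,\frac{Q_j(*)}{\hat Q_j(*)}=\zeta_t+O(s_t^{-2}).$$
Together with (13), this gives
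$$e_{t+1}(j,a)=e^{\kappa_t(1+g_j(a))}e_t(j,a)+\zeta_t+O(s_t^{-2}).$$

The multiplier is at most $1$, because $g_j(a)\le-1$. Unrolling the recursion therefore gives the terms $\zeta_u$ weights in $(0,1]$ that are nondecreasing in $u$. Summation by parts and (17) imply
$$|e_{t+1}(j,a)|\le2\max_{u\le t+1}|M_u|+O\big(\min\{\beta_{t+1},1\}/s_*\big).$$
By the first bound on $M$, this is at most $\eta\beta_{t+1}$ when $C$ is large in terms of $\eta$. By the second, it is at most $\epsilon/2+O(1/s_*)\le\epsilon$. Thus the empirical block laws satisfy (9) at time $t+1$.

**Step 4: recovering the blocks.** To complete the induction, we show that $P_{t+1}$ is the product of these laws. Write $\beta=\beta_{t+1}$.

Since $\epsilon\le\eta$ for large $m$, (9) shows that $\hat Q_j$ is within $O(\eta\omega(\beta))$ of $\pi_{g_j,\beta}$ in total variation. Take $c_0$ in Definition 3 to work for all of $\mathcal G$. Choose $\eta$ so small that every edge $\{i,i'\}$ of the graph in that definition has empirical covariance at least $c_0\omega(\beta)/2$ in absolute value.

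Consider the event $x_i=x_{i'}=0$ under the empirical joint law and under the product of its marginals. Both probabilities are $O(e^{-\beta})$, and they differ by the covariance. The first bound in (8) gives
$$\hat I(x_i;x_{i'})=\Omega\big(\min\{\beta,1\}^2e^{-\beta}\big)=\Omega(1/m).$$
The last step uses $\beta\ge\kappa_0=\Omega(m^{-1/2})$ and $s_{t+1}\ge1$. Since $\ln\mu\le2\ln m$, a sufficiently large $C$ ensures
$$\mu\hat I(x_i;x_{i'})\ge2\cdot4^k\ln\mu. \tag{19}$$

Mutual information is at most the divergence from any product law. For two different blocks, (8), (14), $\mathcal E_t$ and $\mu\le m^2$ therefore give
$$\mu\hat I(x_{B_j};x_{B_l})\le\mu D(\hat Q_{jl}\|\Pi_{jl})\le8\ln m+O(1)<9\ln\mu. \tag{20}$$

Suppose that the current groups refine the blocks and that some block is still split. By connectedness, two of its groups are joined by an edge satisfying (19). Merging them has gain at least $4^k\ln\mu\ge16\ln\mu$. By (20) and data processing, every merge across blocks has gain below $9\ln\mu$. So the next merge takes place inside a block.

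This continues until the groups are the blocks. Every further merge then has penalty at least $9\ln\mu$, because each block has at least two bits. By (20), the search stops. The invariant therefore holds through time $t^*$, and $P_1,\dots,P_{t^*}$ have the blocks as their groups.

**Step 5: the runtime.** By (10), $P_t$ gives the maximizer probability $e^{-\Theta(s_t^2)}$. At time $t^*$ this is $m^{-o(1)}$, so the maximizer is drawn except with superpolynomially small probability. The probability of drawing it in any generation with $s_t\ge\ln m$ is also superpolynomially small. Outside these events, (16) gives
$$t^*-O(\ln m)\le T\le t^*.$$

We have $V(\beta)=\Theta(me^{-\beta})$. By (9), each block variance differs from its Gibbs value by $O(\epsilon e^{-\beta_t})$, so $\sigma_t^2=(1+o(1))V(\beta_t)$. Also $|V'|\le KV$, because $V'$ is a sum of third central moments. As $\kappa_t=o(1)$, (15) gives
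$$\int_{\beta_t}^{\beta_{t+1}}\sqrt{V(\beta)}\,d\beta=\iota+o(1)$$
uniformly in $t<t^*$.

The integral of $\sqrt V$ over $[0,\infty)$ is $\Theta(\sqrt m)$, and the part beyond $\beta_{t^*}$ is $O(s_*)$. Summing over $t<t^*$ proves (a).

**Step 6: small populations.** Let $m\le\mu\le cm\ln m$. Step 1 applies whenever generation $0$ is regular. By (13), each $Q_j$ then has $\chi^2$-divergence $O(1/m)$ from the uniform law. By (8), for small $c$ and all distinct $i,i'\in B_j$,
$$\mu\hat I(x_i;x_{i'})\le2\mu D(\hat Q_j\|Q_j)+\tfrac12\ln m.$$
By (7), the right side is below $\ln m\le\ln\mu$ except with probability $O(m^{-1/5})$. In that case no two singletons of $B_j$ can be merged, so $B_j$ cannot become a group. Summing over $j$ proves (b). ∎
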